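\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Act}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\un}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^{\star}}
\newcommand{\ps}{p^{\star}}

\title{Sharp extinction times and final descent\\ for multitype stochastic epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
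We study how long an endemic infection persists in a population made of several groups with sizes of order $K$. An asymptotic equivalent of the mean extinction time was available for one group, and for special models that reduce to a reversible chain. We prove that this mean is equivalent to $\kappa^{-1}K^{-1/2}e^{K\Act}$ for every supercritical multigroup SIS epidemic with an irreducible contact matrix, and more generally for a class of cooperative birth and death processes with concave birth rates. The constants are given by ordinary differential equations along the optimal path to extinction. The existence, uniqueness and non-degeneracy of this path are part of the result. We also show that the final descent follows this path and that its duration has Gumbel fluctuations. The results cover the Ross model for malaria.
\end{abstract}

\noindent{\small\textbf{MSC:} 60J27, 60F10, 60J80, 92D30.\\
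\textbf{Keywords:} Extinction time, SIS epidemic, Branching process, Dynamical system, Eyring--Kramers law.}

\section{Introduction and main results}

An infection that has invaded a finite population settles near an endemic equilibrium, remains there for a very long time, and finally disappears through a large fluctuation. We compute the mean length of this period up to a factor $1+o(1)$ in a heterogeneous population, and we describe how it ends.

The population consists of $k\geq1$ groups of sizes $Km_1,\dots,Km_k$. The positive integers $m_i$ are fixed and the integer $K$ is large. Let $N_i(t)$ be the number of infected individuals in group $i$, and let $X=N/K$, with values in $D=\prod_i[0,m_i]$. The process is a Markov chain with transitions
\begin{equation}\label{model}
N\to N+e_i\ \text{ at rate }Kb_i(X),\qquad N\to N-e_i\ \text{ at rate }Kd_i(X_i),
\end{equation}
where $b_i(x)=(m_i-x_i)\lambda_i(x)$. The main example is the multigroup SIS epidemic, for which $\lambda_i(x)=\sum_j\beta_{ij}x_j$ and $d_i(x_i)=\gamma_ix_i$. Our object is the extinction time
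$$\tau=\inf\{t\geq0:N(t)=0\}.$$

While few individuals are infected, $N$ is close to a branching process in which type $j$ gives birth to type $i$ at rate $B_{ij}=m_i\partial_j\lambda_i(0)$ and dies at rate $\gamma_j=d_j'(0)$. We suppose that this process is supercritical. We write $q_j$ for its extinction probability from one individual of type $j$, and $q^n=\prod_jq_j^{n_j}$. At the macroscopic scale, $X$ is close to the flow of $f=b-d$, which has an attracting equilibrium $\xs$ with positive coordinates \cite{LY}.

For $k=1$ the chain is reversible, and sharp asymptotics of $\E[\tau]$ were proved by Andersson and Djehiche \cite{AD} and by Chazottes, Collet and M\'el\'eard \cite{CCM16}. Less is known for $k\geq2$. Exponential upper and lower bounds for multitype processes are proved in \cite{CCM19}. For several epidemic models, large deviations express $\lim K^{-1}\log\E[\tau]$ through a variational problem \cite{BP}. Clancy \cite{C1,C2} found the exponent and, by matched WKB expansions, the prefactor when the groups differ in susceptibility or in infectivity but not in both. Ball and Clancy \cite{BC} obtained formulas for a class of reversible multitype processes. These are the closest earlier results. For a general contact matrix, the optimal path has been computed numerically or perturbatively, see \cite{HS,AM}. To our knowledge, finding an equivalent of $\E[\tau]$ has remained open, even for the two-type malaria model of Ross considered in \cite{Nas}.

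Our first result concerns the Hamiltonian
$$H(x,p)=\sum_{i=1}^k\Big[b_i(x)(e^{p_i}-1)+d_i(x_i)(e^{-p_i}-1)\Big].$$
Set $\ps=(\log q_i)_i$. We show in Theorem~\ref{thm:path} that, up to time translation, the system
\begin{equation}\label{ham}
\phi'=\partial_pH(\phi,\psi),\qquad \psi'=-\partial_xH(\phi,\psi)
\end{equation}
has exactly one decreasing solution going from $(\xs,0)$ to $(0,\ps)$. We call it the extinction path. Its action is $\Act=\int_\R\psi\cdot\phi'\,dt>0$.

The main result is Theorem~\ref{thm:main}. Let
\begin{equation}\label{Lambda}
\Lambda_K=\kappa\sqrt K\,e^{-K\Act},
\end{equation}
where $\kappa\in(0,\infty)$ is given in \eqref{kappa} by two matrix Riccati equations along the extinction path. Then, uniformly in the initial state $N(0)=n$ and for each $t>0$,
$$\Lambda_K\,\E[\tau]=1-q^n+o(1),\qquad \P(\Lambda_K\tau>t)=(1-q^n)e^{-t}+o(1).$$
The extinction rate under the quasi-stationary distribution is also equivalent to $\Lambda_K$.

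We also describe the end of the epidemic. Let $\sigma$ be the last time at which the total number of infected individuals is at least $vK$, where $0<v<\sum_i\xs_i$. Theorem~\ref{thm:descent} states that $X(\sigma+\cdot)$ converges to $\phi$ and that
$$\tau-\sigma-\frac{\log K}{r}\ \Longrightarrow\ \frac{\log\omega(v)-\log W}{r}.$$
Here $W$ is a standard exponential variable, $r$ is the decay rate of the branching process conditioned on extinction, and $\omega(v)$ is defined in \eqref{omega}. For one-dimensional diffusions, a Gumbel law for the duration of rare transitions appears in \cite{CGLM}.

For the duration of the final descent, we use an idea from the work of Bansaye, Erny and M\'el\'eard \cite{BEM} on invasions, see also \cite{BHKK}. They prove that the branching approximation and the deterministic approximation both hold, in ratio, on a common range of mesoscopic sizes. An invasion can then be followed over its whole duration, of order $\log K$, as a single deterministic orbit with a random time shift. We apply this idea to the opposite passage. After a change of measure, the process follows $\phi$ down to mesoscopic sizes, where a subcritical branching process takes over and carries it to $0$ (Lemma~\ref{lem:tilt}). The change of measure is accurate enough for its density to be almost constant along the whole passage. Integrating over the time shift then gives $\Lambda_K$.

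One must also exclude all other ways of dying out, although the quasi-potential is not explicit. The new observation here is that \eqref{ham} is monotone when $\phi$ is solved forward and $\psi$ backward in time. This gives the existence of the path and, through the Perron--Frobenius theorem, its non-degeneracy. It also gives a global subsolution of the Hamilton--Jacobi equation which is a sum of functions of one variable (Proposition~\ref{prop:barrier}).

Several ingredients are borrowed. The Hamiltonian description, and its matching with a branching process near $0$, are standard in the physics literature \cite{DMRH,AM}. Riccati equations along an optimal path are used to compute prefactors for diffusions in \cite{BR,GSV}. Fixing the time shift by a Gaussian weight is the Faddeev--Popov device. Proving minimality from an ordered family of extremals goes back to Weierstrass; see \cite{CEF} for a nonlocal version.

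\paragraph*{Assumptions.} The following conditions hold throughout. They say that the types help each other, with diminishing returns. They do not cover models with immunity or with competition between types.

\begin{hyp}\label{hyp}$ $
\begin{itemize}
\item[$(R)$] Regularity: the $\lambda_i$ and $d_i$ are smooth, $\lambda_i(0)=d_i(0)=0$ and $d_i'(0)>0$.
\item[$(C)$] Cooperation and concavity: $\partial_j\lambda_i\geq0$, $\partial_j\partial_l\lambda_i\leq0$ and $d_i''\geq0$ for all $i,j,l$. The matrix $\beta_{ij}=\partial_j\lambda_i(m)=\min_D\partial_j\lambda_i$ is irreducible and nonzero.
\item[$(S)$] Supercriticality: $\nabla f(0)=B-\mathrm{diag}(\gamma)$ has a positive eigenvalue.
\end{itemize}
\end{hyp}

\paragraph*{Notation.}
\begin{itemize}
\item Inequalities between vectors or matrices, strict or not, hold entry by entry. We write $|x|=\sum_i|x_i|$ and $\un=(1,\dots,1)^\top$. The positive constants $c,C$ do not depend on $K$ and may vary.
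\item A matrix is \emph{cooperative} if its off-diagonal entries are nonnegative, and \emph{stable} if its eigenvalues have negative real parts. A cooperative matrix $M$ is stable if $Mx<0$ or $M^\top x<0$ for some $x>0$. Differential equations with cooperative Jacobian obey Kamke's comparison principle \cite{Smith}.
\item If $M(t)$ is bounded and has stable limits at $\pm\infty$, the resolvent of $y'=My$ satisfies $|\Phi(t,s)|\leq Ce^{-c(t-s)}$ for $s\leq t$. The same holds on a half-line. We then call $M$ \emph{exponentially stable}.
\item $\P_x$ is the law of $X$ started from $x\in D_K=D\cap K^{-1}\mathbb Z^k$, and $\mathcal L$ is its generator. We set
$$\V=\{x\in D_K:|x-\xs|\leq K^{-1/4}\},\qquad T=K^{4/5},\qquad S=K^{9/10}.$$
\end{itemize}

\section{The extinction path}\label{sec:path}

This section is deterministic. We construct the extinction path, define $\kappa$, and prove the inequality that will exclude the other paths.

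\begin{theorem}\label{thm:path}
System \eqref{ham} has a solution on $\R$ with $\phi'<0$ and $\psi'<0$ which tends to $(\xs,0)$ at $-\infty$ and to $(0,\ps)$ at $+\infty$. Both convergences are exponentially fast and $H(\phi,\psi)=0$. This solution is unique up to time translation.
\end{theorem}

Write $A_{ij}=\partial_{p_i}\partial_{x_j}H$, $\Sigma=\partial_p^2H$ and $\Gamma=\partial_x^2H$. By $(C)$, all second derivatives of $b_i$ are nonpositive and $\partial_i\partial_jb_i\leq-\beta_{ij}$. Hence, for $x\in D$ and $p\leq0$,
\begin{equation}\label{signs}
\begin{gathered}
A_{ij}\geq e^{p_i}(m_i-x_i)\beta_{ij}\geq0\quad(i\neq j),\qquad \Gamma_{ij}\geq(1-e^{p_i})\beta_{ij}\geq0,\\
\Sigma=\mathrm{diag}\big(b_ie^{p_i}+d_ie^{-p_i}\big)\geq0.
\end{gathered}
\end{equation}
We first identify the equilibria. Point i) below is classical \cite{LY,Smith}.

\begin{lemma}\label{lem:eq}
i) The field $f$ has a unique zero $\xs$ in $D\setminus\{0\}$. It satisfies $0<\xs<m$ and attracts compact subsets of $D\setminus\{0\}$ uniformly. The matrix $J_-=A(\xs,0)=\nabla f(\xs)$ is stable.

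ii) The only solutions $p\leq0$ of $\partial_xH(0,p)=0$ are $0$ and $\ps<0$. The matrix $J_+=A(0,\ps)=\mathrm{diag}(q)B-\mathrm{diag}(\gamma_i/q_i)$ is stable.

iii) We have $H(\xs,p)>0$ for $p\neq0$. We have $H(x,\ps)\geq0$, with strict inequality if $x>0$. Every equilibrium of \eqref{ham} in $[0,\xs]\times[\ps,0]$ other than $(\xs,0)$, $(0,0)$ and $(0,\ps)$ has $H<0$.
\end{lemma}

\begin{proof}
i) The field $f$ is cooperative. By irreducibility, nonzero orbits are positive at positive times. If $u>0$ is the Perron vector of $\nabla f(0)$, then $f(\eps u)>0$ for small $\eps>0$, while $f(m)<0$. The orbits of $\eps u$ and $m$ are therefore monotone and converge to positive zeros of $f$.

For $x>0$, the map $\theta\mapsto f_i(\theta x)$ is strictly concave and vanishes at $0$. Suppose that $x,y$ are positive zeros and that $\theta=\min_jy_j/x_j<1$, the minimum being attained at $i$. Then $0=f_i(y)\geq f_i(\theta x)>\theta f_i(x)=0$, which is absurd. This gives uniqueness, and uniform attraction follows by comparison. We have $\xs<m$ because $f_i<0$ when $x_i=m_i$. Strict concavity also gives $J_-\xs<f(\xs)=0$.

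ii) With $z_i=1-e^{p_i}$, the equation reads $(1-z_j)(B^\top z)_j-\gamma_jz_j=0$ for all $j$. It is satisfied by the survival probabilities $z=\un-q$. Its left side is a field of the form treated in i), so it has no other nonzero solution. For this $z$ we find $(J_+^\top z)_j=-\sum_iB_{ij}z_i^2<0$.

iii) The function $H(\xs,\cdot)$ is strictly convex and vanishes at $0$ together with its gradient. For $p\leq0$, the map $\theta\mapsto H(\theta x,p)$ vanishes at $0$ and is convex by \eqref{signs}, strictly so if $x>0$ and $p<0$. With ii), this proves the claim on $H(x,\ps)$. It also shows that $H<x\cdot\partial_xH=0$ at an equilibrium with $x>0$ and $p<0$.

At an equilibrium, $x_i=0$ forces $x_j=0$ whenever $\beta_{ij}>0$, and hence $x=0$. Likewise $p_j=0$ forces $p_i=0$ whenever $\beta_{ij}>0$, and hence $p=0$. We conclude by i) and ii).
\end{proof}

\begin{lemma}\label{lem:exist}
There is a solution with the properties stated in Theorem~\ref{thm:path}.
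\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $L\geq1$. Given a continuous nonincreasing $\psi:[0,L]\to[\ps,0]$, solve $\phi'=\partial_pH(\phi,\psi)$ with $\phi(0)=\xs$. By \eqref{signs}, this equation is cooperative and nondecreasing in $\psi$. Comparison gives $0\leq\phi\leq\xs$, and then $\phi(\cdot+s)\leq\phi$ for $s\geq0$.

Next solve $-\tilde\psi'=\partial_xH(\phi,\tilde\psi)$ backward from $\tilde\psi(L)=\ps$. In reversed time this equation is cooperative and nondecreasing in $\phi$. Since $\partial_xH(\phi,0)=0$ and $\partial_xH(\phi,\ps)\geq0$, we get $\ps\leq\tilde\psi\leq0$, and then $\tilde\psi(\cdot-s)\geq\tilde\psi$.

The map $\psi\mapsto\tilde\psi$ is continuous and compact for the uniform norm. Schauder's theorem yields a nonincreasing solution $(\phi^L,\psi^L)$ of \eqref{ham} with $\phi^L(0)=\xs$ and $\psi^L(L)=\ps$.

\emph{Step 2.} The energy $H_L$ of this solution is nonnegative by Lemma~\ref{lem:eq} iii). The solution is monotone and bounded, so its speed is $O(1/L)$ at some time. Every limit point of $H_L$ is thus the energy of an equilibrium, and Lemma~\ref{lem:eq} iii) gives $H_L\to0$. It follows that $\psi^L(0)\to0$. A limit point of $\phi^L(L)$ is the endpoint of a solution defined on a unit interval, so it is zero or positive by irreducibility. Its energy vanishes, and therefore $\phi^L(L)\to0$.

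Fix $v\in(0,|\xs|)$, translate time so that $|\phi^L|=v$ at time $0$, and extract a limit $(\phi,\psi)$. Both ends of the time interval go to infinity, because the endpoints converge to equilibria at which $|x|\neq v$. The limit is a nonincreasing solution on $\R$ with zero energy. It must start from $(\xs,0)$ and end at $(0,0)$ or $(0,\ps)$. In the first case $\psi\equiv0$, and $\phi$ would be a nonzero orbit of $f$ tending to $0$, which is impossible.

The Jacobians of \eqref{ham} at the two ends are block triangular, with diagonal blocks $J_\mp$ and $-J_\mp^\top$. These equilibria are hyperbolic, so the convergences are exponential.

\emph{Step 3.} The sets $\{x=0\}$ and $\{p=0\}$ are invariant. If a coordinate of $\phi$ or $\psi$ vanished at some time, so would its derivative. The last argument in the proof of Lemma~\ref{lem:eq} would then place the solution in one of these sets. Hence $\phi>0$ and $\psi<0$.

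From now on $A,\Sigma,\Gamma$ are evaluated at $(\phi(t),\psi(t))$. The pair $(\xi,\eta)=-(\phi',\psi')\geq0$ solves
\begin{equation}\label{lin}
\xi'=A\xi+\Sigma\eta,\qquad-\eta'=\Gamma\xi+A^\top\eta.
\end{equation}
By \eqref{signs}, the $2k\times2k$ matrix on the right is cooperative and irreducible. If one coordinate of $(\xi,\eta)$ vanishes at some time, its derivative vanishes too. By irreducibility all coordinates then vanish, and the solution is constant. Therefore $\xi>0$ and $\eta>0$.
\end{proof}

We fix $v\in(0,|\xs|)$ and such a solution with $|\phi(0)|=v$. The next lemma describes the second variation around it.

\begin{lemma}\label{lem:ric}
The equations
\begin{equation}\label{ric}
-Q'=\Gamma+A^\top Q+QA+Q\Sigma Q,\qquad G'=\Sigma+AG+GA^\top+G\Gamma G
\end{equation}
have unique solutions on $\R$ with $Q$ bounded on $\R_+$ and $G$ bounded on $\R_-$. These matrices are symmetric, have positive entries, and satisfy $Q\xi=\eta$ and $G\eta=\xi$. Moreover $\eta\leq C\xi$ on $\R$.
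\end{lemma}

\begin{proof}
The matrix $A$ has limits $J_\mp$, so it is exponentially stable. By \eqref{signs}, its resolvent $\Phi(s,t)$ is positive for $s>t$. For $Q$ bounded near $+\infty$, the first equation is equivalent to
\begin{equation}\label{Qint}
Q(t)=\int_t^\infty\Phi(s,t)^\top(\Gamma+Q\Sigma Q)(s)\,\Phi(s,t)\,ds.
\end{equation}
Since $\Sigma\to0$ at $+\infty$, the right side is a contraction on any sufficiently large ball of $C_b([t_0,\infty))$ once $t_0$ is large. This gives a unique bounded solution near $+\infty$, which is symmetric and nonnegative.

For any solution $Q$ of the first equation, \eqref{lin} gives
\begin{equation}\label{defect}
-(\eta-Q\xi)'=(A^\top+Q\Sigma)(\eta-Q\xi).
\end{equation}
As $A+\Sigma Q\to J_+$ and $\eta-Q\xi$ is bounded near $+\infty$, we get $\eta=Q\xi$. When $Q$ is continued backward, it stays nonnegative by \eqref{signs}. It cannot blow up, because $Q\xi=\eta$ and $\xi>0$. Its entries are positive by \eqref{Qint}. The argument for $G$ is the same with time reversed, using $\Gamma\to0$ at $-\infty$.

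For $t\leq1$, the analogue of \eqref{Qint} gives $G_{ii}(t)\geq\int_{t-1}^t\Phi_{ii}(t,s)^2\Sigma_{ii}(s)\,ds\geq c$, so $\xi_i\geq c\eta_i$. On $\R_+$ we have $\xi'=(A+\Sigma Q)\xi$, with a bounded matrix whose off-diagonal entries are at least $c\beta_{ij}$. Hence $c|\xi(t-1)|\leq\xi_i(t)\leq C|\xi(t-1)|$ for $t\geq1$ and all $i$. It follows that $\eta_i\leq C|\xi|\leq C\xi_i$.
\end{proof}

The positive matrix $G(0)Q(0)$ fixes the positive vector $\xi(0)$. By the Perron--Frobenius theorem, $1$ is a simple eigenvalue, and the other eigenvalues $\nu_2,\dots,\nu_k$ have modulus less than $1$. Thus $\mathcal D=\prod_{j\geq2}(1-\nu_j)$ is positive. This is the non-degeneracy of the extinction path. We define
\begin{equation}\label{kappa}
\kappa=\left(\frac{\phi'(0)\cdot\psi'(0)}{2\pi\,\mathcal D}\right)^{1/2}\exp\left(\frac12\int_{-\infty}^0\tr(\Gamma G)\,dt+\frac12\int_0^\infty\tr(\Sigma Q)\,dt\right).
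\end{equation}
Both integrands decay exponentially. Theorem~\ref{thm:main} shows that $\kappa$ does not depend on $v$.

We now build a function on the whole of $D$ from the extinction path. Define $P_i:[0,m_i]\to[\ps_i,0]$ by
$$P_i(\phi_i(t))=\psi_i(t)\quad(t\in\R),\qquad P_i(0)=\ps_i,\qquad P_i=0\ \text{ on }[\xs_i,m_i],$$
and set $P(x)=(P_i(x_i))_i$. Each $P_i$ is nondecreasing, and it is Lipschitz because $\eta\leq C\xi$. A change of variables gives $\sum_i\int_0^{\xs_i}P_i=-\Act$.

\begin{prop}\label{prop:barrier}
For all $x\in D$, we have $H(x,P(x))\leq0$. The inequality is strict outside
$$\mathcal Z=\phi(\R)\cup\{0\}\cup\{x\in D:x\geq\xs\}.$$
\end{prop}

\begin{proof}
Let $x^t$ be the coordinatewise maximum of $x$ and $\phi(t)$, and let $g(t)=H(x^t,P(x^t))$. Then $g$ is continuous and piecewise $C^1$, with $g(-\infty)=0$ and $g(+\infty)=H(x,P(x))$. Set $I_t=\{i:x_i<\phi_i(t)\}$. Except for finitely many $t$,
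$$g'(t)=\sum_{i\in I_t}\Big[\partial_{x_i}H(x^t,P(x^t))\,\phi_i'(t)+\partial_{p_i}H(x^t,P(x^t))\,\psi_i'(t)\Big].$$
We have $(x^t,P(x^t))\geq(\phi(t),\psi(t))$, with equality in the coordinates $i\in I_t$. For these $i$, \eqref{signs} and \eqref{ham} give
$$\partial_{x_i}H(x^t,P(x^t))\geq-\psi_i'(t),\qquad\partial_{p_i}H(x^t,P(x^t))\geq\phi_i'(t).$$
Since $\phi_i'$ and $\psi_i'$ are negative, each term of $g'(t)$ is at most $-\psi_i'\phi_i'+\phi_i'\psi_i'=0$.

If $x\notin\mathcal Z$, there is an interval of times on which $I_t$ is neither empty nor full and $x_j>\phi_j(t)$ for $j\notin I_t$. By irreducibility, $\beta_{ij}>0$ for some $i\in I_t$ and $j\notin I_t$. The inequality for $\partial_{p_i}H$ is then strict, so $g'<0$ on this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Only uniqueness remains. Let $(\tilde\phi,\tilde\psi)$ be another such solution, with action $\tilde\Act$. By convexity of $H$ in $p$,
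$$\big(\tilde\psi-P(\tilde\phi)\big)\cdot\tilde\phi'\geq-H(\tilde\phi,P(\tilde\phi))\geq0,$$
and the first inequality is strict unless $\tilde\psi=P(\tilde\phi)$. Integrating gives $\tilde\Act\geq\Act$. By symmetry the two actions are equal. Hence $\tilde\phi$ takes its values in $\phi(\R)$ and $\tilde\psi=P(\tilde\phi)$, so the two orbits coincide.
\end{proof}

\section{Approximation by the extinction path}\label{sec:loc}

We show here that the trajectories which die out without following $\phi$ are exponentially negligible.

\begin{theorem}\label{thm:loc}
For each $\delta>0$ there is $c>0$ such that, for large $K$, all $x\in\V$ and all $L\leq2S$,
$$\P_x\Big(\tau\leq L\,;\ \inf_{s\in\R}\,\sup_{t\leq L}|X(t)-\phi(t-s)|>\delta\Big)\leq e^{-K(\Act+c)}.$$
\end{theorem}

We use the following form of Girsanov's formula for finite Markov chains. Let $h(t,x)$ be positive and $C^1$ in $t$. Let $\P^h$ be the law obtained by multiplying the rate of each jump $x\to y$ at time $t$ by $h(t,y)/h(t,x)$. On the time interval $[0,L]$,
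\begin{equation}\label{girsanov}
\frac{d\P_x}{d\P^h_x}=\frac{h(0,x)}{h(L,X(L))}\exp\left(\int_0^L\frac{\partial_th+\mathcal Lh}{h}(t,X(t))\,dt\right).
\end{equation}

We also need a rigidity property of the Lipschitz field $F(x)=\partial_pH(x,P(x))$.

\begin{lemma}\label{lem:rigid}
For each $\delta>0$ there is $\alpha>0$ with the following property. Let $y:\R\to D$ be c\`adl\`ag, equal to $\xs$ near $-\infty$ and to $0$ near $+\infty$. Suppose that
$$\sup_{0\leq t-s\leq1}\Big|y(t)-y(s)-\int_s^tF(y)\Big|\leq\alpha,\qquad\int_\R|H(y,P(y))|\,dt\leq\alpha.$$
Then $\sup_t|y(t)-\phi(t-s)|\leq\delta$ for some $s$.
\end{lemma}

\begin{proof}
Suppose the contrary. There are then paths $y_n$, with $\alpha_n\to0$, and times $t_n$ such that $|y_n(t_n)-\phi(t_n)|>\delta$. Here each $y_n$ is translated so that $|y_n|\leq v$ for the first time at time $0$.

Any sequence of translates of the $y_n$ has a subsequence that converges locally uniformly to an orbit of $F$ defined on $\R$. By Proposition~\ref{prop:barrier}, this orbit lies in $\mathcal Z$. Both $\phi$ and $0$ are orbits of $F$, and $F=f$ on $\{x\geq\xs\}$. By Lemma~\ref{lem:eq} i), the limit is therefore $0$, $\xs$, or a translate of $\phi$. In particular $y_n\to\phi$ locally uniformly, and we may assume that $t_n\to+\infty$ or $t_n\to-\infty$. Fix $0<\theta<\min(\delta/2,v)$.

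Suppose that $t_n\to+\infty$. Choose $t_0$ with $|\phi(t_0)|<\theta$, and let $s_n\leq t_n$ be the first time after $t_0$ at which $|y_n|\geq\theta$. Then $s_n\to\infty$. A limit of $y_n(s_n+\cdot)$ has norm $\theta$ at time $0$ and norm at most $\theta$ before. None of the possible limits has this property.

Suppose that $t_n\to-\infty$. Let $s_n\leq t_n$ be the first time at which $|y_n-\xs|\geq\theta$. A limit of $y_n(s_n+\cdot)$ is at distance $\theta$ from $\xs$ at time $0$, so it is a translate of $\phi$. Thus $|y_n|$ falls below $v$ within a bounded time after $s_n$. This contradicts $s_n\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Take $h(x)=\exp\big(K\sum_i\int_0^{x_i}P_i\big)$. Then $h(0)=1$ and $h\leq e^{-K\Act+CK^{3/4}}$ on $\V$. Since $P$ is Lipschitz, $\mathcal Lh/h=KH(x,P(x))+O(1)$, and the drift of $X$ under $\P^h$ is $F+O(1/K)$. Let $E$ be the event in the statement. As $L=o(K)$, formula \eqref{girsanov} and Proposition~\ref{prop:barrier} give
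$$\P_x(E)\leq e^{-K\Act+o(K)}\,\E^h_x\Big[\exp\Big(-K\int_0^L|H(X,P(X))|\,dt\Big);E\Big].$$
Extend $X$ by $\xs$ before time $0$ and apply Lemma~\ref{lem:rigid}. On $E$, for large $K$, either the integral exceeds $\alpha$, or the martingale part of $X$ moves by more than $\alpha/2$ within a unit of time. By Lemma~\ref{lem:osc}, the last expectation is at most $e^{-cK}$.
\end{proof}

\section{Sharp approximation of the final descent}\label{sec:sharp}

We now compute the probability of extinction in a time window of length $S$.

Let $Z$ be the branching process of the introduction conditioned on extinction. In $Z$, type $j$ gives birth to type $i$ at rate $q_iB_{ij}$ and dies at rate $\gamma_j/q_j$. Its mean evolves according to $J_+$, whose Perron eigenvalue we denote by $-r<0$. The probabilities $z_j(t)=\P(Z(t)\neq0\mid Z(0)=e_j)$ are at most $Ce^{-rt}$ and satisfy $z_j'=(J_+^\top z)_j+O(|z|z_j)$. Hence $e^{rt}z(t)$ converges to a vector $\ell>0$ with $J_+^\top\ell=-r\ell$. Since $(\ell\cdot\phi)'=(-r+O(e^{-ct}))\,\ell\cdot\phi$ for $t\geq0$, the limit
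\begin{equation}\label{omega}
\omega(v)=\lim_{t\to\infty}e^{rt}\,\ell\cdot\phi(t)
\end{equation}
exists in $(0,\infty)$.

Recall that $\sigma=\sup\{t:|X(t)|\geq v\}$. Fix $y\in\R$ and $R,\delta_0>0$, and consider the events
$$\mathcal G_1=\Big\{\tau-\sigma\leq\frac{\log K}r+y\Big\},\quad\mathcal G_2=\mathcal G_1^c,\quad\mathcal G_3=\Big\{\sigma\geq R,\ \sup_{t\geq-R}|X(\sigma+t)-\phi(t)|\leq\delta_0\Big\}.$$
Set $g_1=\exp(-\omega(v)e^{-ry})$, $g_2=1-g_1$ and $g_3=1$.

\begin{theorem}\label{thm:window}
Uniformly in $x\in\V$ and $a\in[T,3T]$,
\begin{align*}
\P_x(a<\tau\leq a+S)&=(1+o(1))\,S\Lambda_K,\\
\P_x(a<\tau\leq a+S\,;\,\mathcal G_l)&\geq(g_l-o(1))\,S\Lambda_K\qquad(l=1,2,3).
\end{align*}
\end{theorem}

\subsection{The change of measure}

Our change of measure is quadratic around $\phi$. We modify the matrix $Q$ in two ways. A jump at time $0$ fixes the time shift, and a small parameter $\eps$, of either sign, absorbs the cubic terms.

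\begin{lemma}\label{lem:Qeps}
There exist $\mu,c_0,C>0$ such that the following holds with $w(t)=\min(1,e^{c_0t})$. For small $|\eps|$, there are symmetric matrices $Q_\eps(t)$ which solve
$$-Q_\eps'=\Gamma+\eps w\,\Id+A^\top Q_\eps+Q_\eps A+Q_\eps\Sigma Q_\eps$$
on $(-\infty,0)$ and on $[0,\infty)$, with $Q_\eps(0-)=Q_\eps(0)-\mu\un\un^\top$ and $|Q_\eps|+|\psi|\leq Cw$. Moreover,
$$\kappa_\eps:=|\phi'(0)|\sqrt{\frac\mu{2\pi}}\,\exp\Big(\frac12\int_\R\tr(\Sigma Q_\eps)\,dt\Big)\ \underset{\eps\to0}{\longrightarrow}\ \kappa.$$
\end{lemma}

\begin{proof}
\emph{Step 1: $\eps=0$.} Let $\mu$ be the smallest entry of $Q(0)$. Set $Q_0=Q$ on $[0,\infty)$, and solve backward from $Q_0(0-)=Q(0)-\mu\un\un^\top$. At time $0-$, both $Q_0$ and $\eta-Q_0\x{}$\,\!$\xi$ are nonnegative. They remain so by \eqref{signs} and \eqref{defect}, and hence $Q_0$ does not blow up.

For $t<0$ put $Y=\Id-GQ_0$. Equations \eqref{ric} give
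$$Y'=(A+G\Gamma)Y-Y(A+\Sigma Q_0),\qquad(\det Y)'=\big(\tr(\Gamma G)-\tr(\Sigma Q_0)\big)\det Y.$$
At time $0$, the matrix $\Id-GQ$ has right null vector $\xi$ and left null vector $\eta$. Its adjugate is thus $\mathcal D\,\xi\eta^\top/(\xi\cdot\eta)$. The formula for the determinant of a rank-one perturbation yields
\begin{equation}\label{detY}
\det Y(0-)=\mu\,\mathcal D\,\frac{(\un\cdot\xi)(\eta\cdot G\un)}{\xi\cdot\eta}=\frac{\mu\,\mathcal D\,|\phi'(0)|^2}{\phi'(0)\cdot\psi'(0)}>0.
\end{equation}
So $Y$ is invertible for all $t<0$. The matrix $\Theta=Q_0Y^{-1}$ satisfies $Y^{-1}=\Id+G\Theta$ and solves the linear equation
$$-\Theta'=\Gamma+(A+G\Gamma)^\top\Theta+\Theta(A+G\Gamma).$$
At $-\infty$, the matrix $A+G\Gamma$ tends to $J_-$ and $\Gamma$ decays exponentially. Therefore $\Theta$ decays exponentially, and so does $Q_0=\Theta(\Id+G\Theta)^{-1}$. In particular $\det Y(-\infty)=1$. Integrating the equation for $\det Y$ and using \eqref{detY}, we obtain $\kappa_0=\kappa$.

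\emph{Step 2: $\eps\neq0$.} The matrix $A+\Sigma Q_0$ has limits $J_\mp$, so its resolvent $\bar\Phi$ decays at some exponential rate. Take $c_0$ smaller than this rate and such that $|Q_0|+|\psi|\leq Cw$. We set $Q_\eps=Q_0+\Delta$, where
$$\Delta(t)=\int_t^\infty\bar\Phi(s,t)^\top(\eps w\,\Id+\Delta\Sigma\Delta)(s)\,\bar\Phi(s,t)\,ds.$$
We have $w(s)\leq w(t)e^{c_0(s-t)}$ for $s\geq t$. For small $|\eps|$, the right side is therefore a contraction on the set of continuous symmetric $\Delta$ with $|\Delta|\leq C|\eps|w$. Since $w|\Sigma|$ is integrable, $\kappa_\eps\to\kappa_0$.
\end{proof}

Writing $\zeta=x-\phi(t)$, define
\begin{align*}
U_\eps(t,x)&=-\int_t^\infty\psi\cdot\phi'\,ds+\psi(t)\cdot\zeta+\frac12\,\zeta\cdot Q_\eps(t)\zeta,\\
h_\eps(t,x)&=\exp\Big(KU_\eps(t,x)+\frac12\int_t^\infty\tr(\Sigma Q_\eps)\,ds\Big),\qquad\mathcal R_\eps=\frac{\partial_th_\eps+\mathcal Lh_\eps}{h_\eps}.
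\end{align*}
The jump of $Q_\eps$ gives
\begin{equation}\label{kick}
h_\eps(0-,x)=e^{-\mu K(|x|-v)^2/2}\,h_\eps(0,x).
\end{equation}
By the exponential bounds on $\phi$, $\psi$ and $Q_\eps$, we have, uniformly in $t\geq T/2$ and $x\in D$,
\begin{equation}\label{ends}
h_\eps(t,0)=1+o(1),\qquad|\phi'(0)|\sqrt{\frac{\mu}{2\pi}}\;h_\eps(-t,x)=(\kappa_\eps+o(1))\,e^{-K\Act}.
\end{equation}

\begin{lemma}\label{lem:res}
Fix a small $\eps\neq0$. For all sufficiently small $\delta>0$:

i) $\mathrm{sign}(\eps)\,\mathcal R_\eps(t,x)\leq C/(|\eps|K)$ if $t\neq0$ and $|x-\phi(t)|\leq2\delta$;

ii) if $\eps>0$, then $U_\eps(t,\xs)\leq-\Act$ when $|\phi(t)-\xs|\leq2\delta$, and $U_\eps(t,0)\geq0$ when $|\phi(t)|\leq2\delta$.
\end{lemma}

\begin{proof}
Expand $H(x,\nabla U_\eps)=H(\phi+\zeta,\psi+Q_\eps\zeta)$ to second order in $\zeta$. Each third-order term contains a factor $Q_\eps$ or a factor $\partial_x^3H=O(|p|)$, so the remainder is $O(w|\zeta|^3)$. Using $H(\phi,\psi)=0$, system \eqref{ham} and the equation for $Q_\eps$, we find
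\begin{equation}\label{HJ}
\partial_tU_\eps+H(x,\nabla U_\eps)=w(t)\Big(-\frac\eps2\,\zeta\cdot\zeta+O(|\zeta|^3)\Big).
\end{equation}
In the jump $x\to x\pm e_i/K$, the function $KU_\eps$ changes by $\pm\partial_iU_\eps+(Q_\eps)_{ii}/(2K)$. Hence
$$\frac{\mathcal Lh_\eps}{h_\eps}=KH(x,\nabla U_\eps)+\frac12\tr(\Sigma Q_\eps)+O\Big(w|\zeta|+\frac1K\Big).$$
For $|\zeta|\leq2\delta$ and $\delta$ small compared with $|\eps|$, we deduce that
$$\mathrm{sign}(\eps)\,\mathcal R_\eps\leq w\big(-c|\eps|K|\zeta|^2+C|\zeta|\big)+C/K.$$
Maximizing in $|\zeta|$ proves i).

For ii), recall that $H(\xs,\cdot)\geq0$ and $H(0,\cdot)=0$. The two conditions on $t$ define half-lines, which do not contain $0$ when $\delta$ is small. By \eqref{HJ}, the functions $U_\eps(\cdot,\xs)$ and $U_\eps(\cdot,0)$ are nonincreasing on the respective half-lines. The first tends to $-\Act$ at $-\infty$ and the second tends to $0$ at $+\infty$.
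\end{proof}

\subsection{From the dynamical system to the branching process}

Fix $\eps\neq0$ small, then $\delta>0$ small, and let $\delta'>0$. Put $L=a+S$. For $s\in(0,L)$, let $\P^s$ be the law on $[0,L]$, started from $x\in\V$, associated with the function $h_\eps(t-s,\cdot)$. Its jump rates are at most $CK$. We introduce
\begin{gather*}
\mathcal T_s=\Big\{\sup_{t\leq L}|X(t)-\phi(t-s)|\leq\delta\Big\},\\
\chi(x)=e^{-\mu K(|x|-v)^2/2}\,\mathbf 1_{\{||x|-v|\leq\delta'\}},\qquad\I=\int_0^L\chi(X(t))\,dt.
\end{gather*}
Point iii) of the next lemma is where the two approximations are matched, as in \cite{BEM}.

\begin{lemma}\label{lem:tilt}
The following hold under $\P^s$, uniformly in $x\in\V$, $a\in[T,3T]$ and $s\in[T/2,L-T]$:

i) with probability tending to $1$, $\sup_{t\leq L}|X(t)-\phi(t-s)|\leq CK^{-1/4}$;

ii) $\sqrt K\,\I\to\sqrt{2\pi/\mu}\,/\,|\phi'(0)|$ in probability;

iii) $\P^s(\tau\leq s+r^{-1}\log K+y)\to\exp(-\omega(v)e^{-ry})$ for each $y\in\R$.

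\noindent Moreover, $\E^s[\I^{-2};\tau\leq L]\leq CK$ for all $s$, and $\P^s(\mathcal T_s;\tau>T)\leq CKe^{-cT}$ for $s\leq T/2$.
\end{lemma}

\begin{proof}
i) The drift of $X$ is $\partial_pH(X,\nabla U_\eps)+O(1/K)$. The drift of $\zeta(t)=X(t)-\phi(t-s)$ is therefore
$$(A+\Sigma Q_\eps)(t-s)\,\zeta+O(|\zeta|^2+1/K).$$
The matrix $A+\Sigma Q_\eps$ has limits $J_\mp$, and $|\zeta(0)|\leq2K^{-1/4}$. We conclude by Lemmas~\ref{lem:osc} and~\ref{lem:stab}, with $\alpha=K^{-1/4}$.

ii) Work on the event in i). For $C'$ large and $|t-s|\geq C'K^{-1/4}$, we have $||X(t)|-v|\geq K^{-1/4}$. These times contribute at most $Le^{-\mu\sqrt K/2}$ to $\I$. On the remaining interval, the drift of $|X|$ is $-|\phi'(0)|+o(1)$. By Doob's inequality, its martingale part moves there by $O(K^{-5/8})$ in probability. Thus $|X|-v=g+o(K^{-1/2})$, where $g'=-|\phi'(0)|+o(1)$ and $g$ crosses $[-K^{-1/4}/2,K^{-1/4}/2]$. The change of variable $u=\sqrt K g(t)$ gives the result.

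iii) By $(C)$, the function $\partial_j\lambda_i$ vanishes identically if it vanishes at $0$. Hence $b_i(x)=(1+O(|x|))(Bx)_i$. At time $s+t$ with $t\geq0$, the rates of $N$ under $\P^s$ are thus those of $Z$, multiplied by
\begin{equation}\label{rates}
1+O\big(|X(s+t)|+e^{-ct}+1/K\big).
\end{equation}
Let $t_1$ be defined by $|\phi(t_1)|=K^{-1/8}$, so that $t_1=(\log K)/(8r)+O(1)$. On the event in i), the deterministic approximation still holds in ratio at this time:
\begin{equation}\label{ratio}
\ell\cdot N(s+t_1)=(1+o(1))\,K\,\omega(v)\,e^{-rt_1}.
\end{equation}
On the same event, the factor \eqref{rates} lies between $1-K^{-c}$ and $1+K^{-c}$ for $t\geq t_1$.

Let $Z^\pm$ be the branching processes obtained from $Z$ by multiplying the birth rates by $1\pm K^{-c}$ and the death rates by $1\mp K^{-c}$. Start $Z$ and $Z^\pm$ from $N(s+t_1)$. Couple them with $N$ so that $Z^-\leq Z\leq Z^+$, and $Z^-\leq N(s+t_1+\cdot)\leq Z^+$ until the bound in i) fails. Put $u=r^{-1}\log K+y-t_1$. Since $|e^{tJ_+}|\leq Ce^{-rt}$, Duhamel's formula shows that, given an initial value satisfying \eqref{ratio},
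$$\E|Z^+(u)-Z^-(u)|\leq C\,|N(s+t_1)|\,e^{-ru}\big(e^{CK^{-c}u}-1\big)\longrightarrow0.$$
So $N(s+t_1+u)=Z(u)$ with probability tending to $1$. By the branching property and \eqref{ratio}, the conditional probability that $Z(u)=0$ is
$$\prod_j(1-z_j(u))^{N_j(s+t_1)}\longrightarrow\exp(-\omega(v)e^{-ry}).$$

We turn to the last two bounds. On $\{\tau\leq L\}$, the process $|N|$ visits and leaves each of the $\lfloor\sqrt K\rfloor$ integers just below $Kv$, where $\chi\geq c$. The holding times at the first visits dominate independent exponential variables of rate $CK$. The sum of these variables has a Gamma law, whose moment of order $-2$ is $O(K)$. This proves the first bound.

Finally, take $\delta$ small and $t_0$ large. By \eqref{rates}, the drift of $\ell\cdot N$ is at most $-\frac r2\,\ell\cdot N$ after time $s+t_0$, as long as $|X-\phi(\cdot-s)|\leq\delta$. For $s\leq T/2$, optional stopping gives $\E^s[\ell\cdot N(T);\mathcal T_s]\leq CKe^{-cT}$. Markov's inequality gives the second bound.
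\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $E=\{a<\tau\leq L\}$. On $E$ we have $\I>0$ and $X(L)=0$. For every event $E'\subset E$ determined by the trajectory,
\begin{equation}\label{FP}
\P_x(E')=\int_0^L\E_x\Big[\frac{\chi(X(s))}{\I}\,;E'\Big]ds.
\end{equation}
Apply \eqref{girsanov} on $[0,s)$ and on $[s,L]$. By \eqref{kick}, the Gaussian factor in $\chi(X(s))$ cancels, and we get
\begin{multline}\label{key}
\E_x\Big[\frac{\chi(X(s))}{\I}\,;E'\cap\mathcal T_s\Big]\\
=\frac{h_\eps(-s,x)}{h_\eps(L-s,0)}\;\E^s\Big[\frac1\I\,e^{\int_0^L\mathcal R_\eps(t-s,X(t))dt}\,;\,E'\cap\mathcal T_s,\ ||X(s)|-v|\leq\delta'\Big].
\end{multline}
Recall that $L=o(K)$. By Lemma~\ref{lem:res} i), on $\mathcal T_s$ the exponential is at most $1+o(1)$ if $\eps>0$, and at least $1-o(1)$ if $\eps<0$.

\emph{Step 1: lower bounds.} Take $\eps<0$ and $E'=E\cap\mathcal G_l$, and keep only $s\in[a+T,L-T]$ in \eqref{FP}. By Lemma~\ref{lem:tilt} i) and iii), with $\P^s$-probability tending to $1$, the event $E\cap\mathcal T_s$ holds, $||X(s)|-v|\leq\delta'$, and $\sigma=s+O(K^{-1/4})$. The event on the right of \eqref{key} thus has probability $g_l+o(1)$. By Lemma~\ref{lem:tilt} ii) and \eqref{ends},
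$$\P_x(E\cap\mathcal G_l)\geq(g_l-o(1))\,S\,\kappa_\eps\sqrt K\,e^{-K\Act}.$$
We then let $\eps\uparrow0$. The case $l=3$ also gives the lower bound on $\P_x(E)$.

\emph{Step 2: upper bound.} Take $\eps>0$. Let $E'$ be the part of $E$ on which $\sup_{t\leq L}|X(t)-\phi(t-s')|\leq\delta'$ for some $s'$. By Theorem~\ref{thm:loc}, $\P_x(E\setminus E')=o(\Lambda_K)$.

On $E'$, the condition $\chi(X(s))>0$ implies $||\phi(s-s')|-v|\leq2\delta'$. The function $|\phi|$ is strictly decreasing and $\phi$ is Lipschitz. If $\delta'$ is small enough, this condition therefore implies $\mathcal T_s$. The integrand in \eqref{FP} is then equal to \eqref{key}, and we distinguish three ranges of $s$.
\begin{itemize}
\item Let $T/2\leq s\leq L-T$. By Lemma~\ref{lem:tilt}, the variable $(\sqrt K\,\I)^{-1}\mathbf 1_{\{\tau\leq L\}}$ converges in probability and is bounded in $L^2$. By \eqref{ends}, the quantity \eqref{key} is at most $(\kappa_\eps+o(1))\sqrt K\,e^{-K\Act}$.
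\item Let $s>L-T$. The event $E\cap\mathcal T_s$ is empty unless $|\phi(L-s)|\leq\delta$. In that case $h_\eps(L-s,0)\geq c$ by Lemma~\ref{lem:res} ii), so \eqref{key} is $O(\Lambda_K)$. This range contributes $O(T\Lambda_K)=o(S\Lambda_K)$.
\item Let $s<T/2$. The event $\mathcal T_s$ is empty unless $|\phi(-s)-\xs|\leq2\delta$. In that case $h_\eps(-s,x)\leq e^{-K\Act+CK^{3/4}}$ by Lemma~\ref{lem:res} ii). The Cauchy--Schwarz inequality and the last two bounds of Lemma~\ref{lem:tilt} show that \eqref{key} is at most $CKe^{-K\Act+CK^{3/4}-cT}=o(\Lambda_K)$.
\end{itemize}
Altogether $\P_x(E)\leq(\kappa_\eps+o(1))\,S\sqrt K\,e^{-K\Act}$, and we let $\eps\downarrow0$.
\end{proof}

\section{Extinction times}\label{sec:times}

We now pass from one window to the whole life of the epidemic. Recall that $\Lambda_K=\kappa\sqrt K e^{-K\Act}$, with $\Act=\int_\R\psi\cdot\phi'\,dt$ and $\kappa$ given by \eqref{kappa}.

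\begin{theorem}\label{thm:main}
Under Assumption~\ref{hyp}, for each $t>0$ and uniformly in $x\in D_K$,
$$\Lambda_K\,\E_x[\tau]=1-q^{Kx}+o(1),\qquad\P_x(\Lambda_K\tau>t)=(1-q^{Kx})\,e^{-t}+o(1).$$
If the initial law is quasi-stationary, then $\tau$ is exponential with parameter $(1+o(1))\Lambda_K$.
\end{theorem}

\begin{theorem}\label{thm:descent}
Under Assumption~\ref{hyp}, suppose that $|N(0)|\to\infty$. Let $v\in(0,|\xs|)$, normalize $\phi$ by $|\phi(0)|=v$, and let $\sigma=\sup\{t:|X(t)|\geq v\}$. Then for each $R>0$, $\sup_{t\geq-R}|X(\sigma+t)-\phi(t)|\to0$ in probability. For each $y\in\R$,
$$\P\Big(\tau-\sigma\leq\frac{\log K}{r}+y\Big)\longrightarrow\exp\big(-\omega(v)\,e^{-ry}\big).$$
\end{theorem}

Let $\rho$ be the hitting time of $\V$. The first lemma controls the invasion phase.

\begin{lemma}\label{lem:return}
For large $K$ and all $x\in D_K\setminus\{0\}$,
\begin{equation}\label{return}
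\P_x(\rho>C\log K\ \text{ or }\ \tau\leq K)\leq\exp\big(-c\min(K|x|,\sqrt K)\big).
\end{equation}
Moreover, $\P_x(\tau>3T)=1-q^{Kx}+o(1)$ uniformly in $x$.
\end{lemma}

\begin{proof}
Let $u>0$ be a left Perron vector of $\nabla f(0)$, with eigenvalue $2r_0>0$. For $\theta_0$ small, $0\leq\theta\leq\theta_0$ and $|x|\leq\theta_0$,
$$H(x,-\theta u)\leq-\theta\,u\cdot f(x)+C\theta^2|x|\leq-r_0\,\theta\,u\cdot x.$$
Hence $\exp(-\theta_0e^{-r_0t}\,u\cdot N(t))$ is a supermartingale until $|X|$ exceeds $\theta_0$. The probability that this level is not exceeded by time $2r_0^{-1}\log K$ is therefore at most $\exp(C/K-\theta_0K\,u\cdot x)$.

Now start from $|x|>\theta_0$. By Lemma~\ref{lem:osc}, outside an event of probability $e^{-c\sqrt K}$, the martingale part of $X$ moves by at most $c_1K^{-1/4}$ per unit of time up to time $K$. Gronwall's lemma and Lemma~\ref{lem:eq} i) then bring $X$ close to $\xs$ in bounded time. Lemma~\ref{lem:stab} gives $|X(t)-\xs|\leq C(e^{-ct}+c_1K^{-1/4})$ for $t\leq K$. Choosing $c_1$ small proves \eqref{return}.

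Fix a large integer $n_0$. If $K|x|\geq n_0$, both $q^{Kx}$ and $\P_x(\tau\leq3T)$ are at most $e^{-cn_0}$. If $K|x|<n_0$, the process $N$, stopped when $|N|\in\{0,n_0\}$, converges in law to the supercritical branching process stopped in the same way. The last claim follows from the Markov property, on letting $K\to\infty$ and then $n_0\to\infty$.
\end{proof}

The second lemma shows that the process rarely lingers between $0$ and $\V$, even in comparison with the probability of extinction.

\begin{lemma}\label{lem:linger}
Let $\eps_K=\exp(-K^{3/4})$. For large $K$ and all $x\in D_K$,
$$\P_x(\rho\wedge\tau>2T)\leq\min\Big(\eps_K,\ e^{-K^{5/4}}+\eps_K\,\P_x(\tau\leq2T)\Big).$$
\end{lemma}

\begin{proof}
Iterating \eqref{return} gives $\sup_x\P_x(\rho\wedge\tau>T)\leq e^{-cT/\log K}$, which proves the first bound. In the same way, the probability that $\rho>T$ and $|N|>\sqrt K$ throughout $[0,T]$ is at most $e^{-c\sqrt K\,T/\log K}\leq e^{-K^{5/4}}$.

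The process $|N|$ is dominated by a linear birth and death process with individual rates $C$ and $\min_i\gamma_i$. From a state with $|N|\leq\sqrt K$, it therefore dies out within one unit of time with probability at least $e^{-C\sqrt K}$. Thus the probability of visiting such a state by time $T$ is at most $e^{C\sqrt K}\,\P_x(\tau\leq2T)$. After this visit, the process avoids $\V\cup\{0\}$ for a further time $T$ with probability at most $e^{-cT/\log K}$. Since $e^{C\sqrt K-cT/\log K}\leq\eps_K$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:window} at time $\rho$, with $a=3T-\rho$. Uniformly in $x\neq0$,
\begin{equation}\label{block}
\P_x(\rho\leq2T,\ 3T<\tau\leq3T+S)=(1+o(1))\,S\Lambda_K\,\P_x(\rho\leq2T).
\end{equation}
By Lemma~\ref{lem:linger}, $\P_x(\rho\leq2T)\geq\P_x(\tau>S)-\eps_K$. Removing the condition $\rho\leq2T$ on the left of \eqref{block} adds at most $\P_x(\rho\wedge\tau>2T)$.

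Fix any initial state and set $\Pi(t)=\P(\tau>t)$ and $t_j=3T+jS$. The Markov property at time $jS$ and Lemma~\ref{lem:linger} give, uniformly in $j\geq0$,
\begin{align}
\Pi(t_j)-\Pi(t_{j+1})&\leq(1+o(1))\,S\Lambda_K\,\Pi(jS)+\eps_K\big(\Pi(jS)-\Pi(jS+S)\big),\nonumber\\
\Pi(t_j)-\Pi(t_{j+1})&\geq(1-o(1))\,S\Lambda_K\,\big(\Pi(jS+S)-\eps_K\Pi(jS)\big).\label{lower}
\end{align}
We sum over $j$, using that $\Pi$ is nonincreasing and integrable and that $S\Lambda_K\to0$. This yields
$$\Pi(3T)-\Pi(t)=(1+o(1))\,\Lambda_K\int_0^t\Pi(s)\,ds+o(1),$$
uniformly in $t\in[3T,\infty]$ and in the initial state. For $t=\infty$ we obtain $\Lambda_K\E[\tau]=\Pi(3T)+o(1)$. After rescaling time, Gronwall's lemma gives $\Pi(t/\Lambda_K)=\Pi(3T)e^{-t}+o(1)$ for each $t>0$. Lemma~\ref{lem:return} identifies $\Pi(3T)$.

Under a quasi-stationary law, $\tau$ is exponential, say with parameter $\theta_K\Lambda_K$. Averaging over the initial state gives $e^{-\theta_Kt}=u_Ke^{-t}+o(1)$, with $u_K\geq\min_i(1-q_i)>0$. Comparing $t=1$ and $t=2$ shows that $u_K\to1$, and then $\theta_K\to1$.
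\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
If the trajectory shifted to a visit of $\V$ belongs to $\mathcal G_l$, then so does the whole trajectory. The second estimate of Theorem~\ref{thm:window} therefore gives the analogue of \eqref{lower} for $\P(t_j<\tau\leq t_{j+1};\mathcal G_l)$, with the factor $g_l-o(1)$. Summing over $j$ and using Theorem~\ref{thm:main}, we get
$$\P(\mathcal G_l)\geq g_l\,\Lambda_K\E[\tau]-o(1)=g_l-o(1).$$
Since $g_3=1$, this proves the convergence of the path. Since $\mathcal G_2=\mathcal G_1^c$ and $g_1+g_2=1$, it also proves that $\P(\mathcal G_1)\to g_1$.
\end{proof}

\section{Examples: multigroup and host--vector epidemics}

\subsection{Multigroup SIS model}

Take $\lambda_i(x)=\sum_j\beta_{ij}x_j$ and $d_i(x_i)=\gamma_ix_i$, with $\beta\geq0$ irreducible and $\gamma>0$. Conditions $(R)$ and $(C)$ hold. Condition $(S)$ says that the spectral radius $R_0$ of the matrix $(m_i\beta_{ij}/\gamma_j)$ exceeds $1$.

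\begin{corol}\label{cor:sis}
If $R_0>1$ and the initial number of infected individuals tends to infinity, then
$$\E[\tau]\sim\frac{e^{K\Act}}{\kappa\sqrt K},$$
and $\tau/\E[\tau]$ converges in law to a standard exponential variable.
\end{corol}

As a check on \eqref{kappa}, take $k=m_1=\gamma_1=1$ and $\beta_{11}=R_0$, so that $\xs=1-1/R_0$. At the point $x$ of the extinction path, $e^{-\psi}=R_0(1-x)$ and $\phi'=-R_0x(\xs-x)$. Moreover,
$$G=\frac1Q=1-x,\qquad\Sigma=x+R_0x(1-x),\qquad\Gamma=\frac{2R_0(\xs-x)}{1-x}.$$
Hence $\Act=\log R_0-1+1/R_0$, and the three factors in \eqref{kappa} are
$$\frac{R_0v(\xs-v)}{\sqrt{2\pi(1-v)}},\qquad\frac{\xs}{v},\qquad\frac{\xs\sqrt{1-v}}{\xs-v}.$$
Their product is $\kappa=(R_0-1)^2/(R_0\sqrt{2\pi})$, which is the constant of \cite{AD}.

Assumption~\ref{hyp} also allows a saturating force of infection $\lambda_i(x)=g_i(\sum_j\beta_{ij}x_j)$, with $g_i$ smooth and concave, $g_i(0)=0$ and $g_i'>0$. It allows as well logistic death rates $\gamma_ix_i+c_ix_i^2$ with $c_i\geq0$, as in a metapopulation with competition inside each patch.

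\subsection{Ross model}

Let group $1$ consist of hosts and group $2$ of vectors, with $\beta_{11}=\beta_{22}=0$. The chain is not reversible, even asymptotically, since
$$\partial_2\log(b_1/d_1)=1/x_2\neq1/x_1=\partial_1\log(b_2/d_2).$$
Condition $(S)$ reads $B_{12}B_{21}>\gamma_1\gamma_2$. Under this condition,
$$q_1=\frac{\gamma_1(B_{12}+\gamma_2)}{B_{12}(B_{21}+\gamma_1)},\qquad q_2=\frac{\gamma_2(B_{21}+\gamma_1)}{B_{21}(B_{12}+\gamma_2)}.$$
By Theorem~\ref{thm:main}, the mean duration of an epidemic started by one host is equivalent to $(1-q_1)\,e^{K\Act}/(\kappa\sqrt K)$. The rate $r$ in Theorem~\ref{thm:descent} is the smaller root of
$$r^2-\Big(\frac{\gamma_1}{q_1}+\frac{\gamma_2}{q_2}\Big)r+B_{12}B_{21}-\gamma_1\gamma_2=0.$$

\section{Appendix}

\subsection{Oscillations of the martingale part}

For a function $M$, write $\osc_L(M)=\sup\{|M(t)-M(s)|:0\leq s\leq t\leq L,\ t-s\leq1\}$.

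\begin{lemma}\label{lem:osc}
Let $M$ be the martingale part of a process whose jumps $\pm e_i/K$ occur at rates at most $C_0K$. There are $c,C$, depending only on $C_0$ and $k$, such that
$$\P(\osc_L(M)>\alpha)\leq C(L+1)\,e^{-cK\alpha^2}\qquad(0<\alpha\leq1).$$
\end{lemma}

\begin{proof}
For $|\theta|\leq1$ we have $e^\theta-1-\theta\leq\theta^2$, so $\exp(\theta KM_i(t)-2C_0K\theta^2t)$ is a supermartingale. Apply the maximal inequality with $\theta=\pm c\alpha$ on each interval $[j,j+1]$, and sum over $i$ and $j$.
\end{proof}

\subsection{Perturbation of an exponentially stable system}

The next lemma is a vector version of the perturbation lemma in the appendix of \cite{BEM}, which is itself inspired by \cite{Pro}.

\begin{lemma}\label{lem:stab}
Let $\bar A(t)$ be bounded and exponentially stable, and let $C_0>0$. There are $\alpha_0,c,C>0$ with the following property. Suppose that, on $[0,L]$,
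$$\zeta(t)=\zeta(0)+\int_0^t\big(\bar A\zeta+g\big)(s)\,ds+M(t),$$
where $M$ is c\`adl\`ag and of finite variation, $M(0)=0$, $\osc_L(M)\leq\alpha$ and $|g|\leq C_0(|\zeta|^2+\alpha)$. If $\alpha\leq\alpha_0$ and $|\zeta(0)|\leq\alpha_0$, then $|\zeta(t)|\leq C(e^{-ct}|\zeta(0)|+\alpha)$ on $[0,L]$. The constants are unchanged by a time translation of $\bar A$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the resolvent of $\bar A$, with decay rate $2c$. Integrating by parts on each unit interval gives $|\int_0^t\Phi(t,s)\,dM(s)|\leq C\alpha$. By variation of constants,
$$|\zeta(t)|\leq Ce^{-2ct}|\zeta(0)|+C\alpha+C_1\int_0^te^{-2c(t-s)}|\zeta(s)|^2\,ds.$$
Gronwall's lemma gives the announced bound up to and including the first time at which $|\zeta|\geq c/C_1$. If $\alpha_0$ is small, this bound is less than $c/C_1$, so there is no such time in $[0,L]$.
\end{proof}

\end{document}
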